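\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}

\title{Approximating Long Cycle Above Dirac's Guarantee Without Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Dirac's theorem, a longest cycle of a $2$-connected $n$-vertex graph $G$ with minimum degree $\delta(G)\le n/2$ has length $2\delta(G)+k$ for some $k\ge 0$. Fomin, Golovach, Sagunov, and Simonov showed that a polynomial-time algorithm finding a cycle of length $f(L)$ in graphs of circumference $L$ can be turned into one finding a cycle of length $2\delta(G)+\Omega(f(k))$. We remove the loss hidden in the $\Omega$. If $f$ is non-decreasing and $f(x)/x^\alpha$ is eventually non-increasing for some $\alpha<1$, then a cycle of length $2\delta(G)+\min\{k,Cf(k)\}$ can be found in polynomial time, for every constant $C$.

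The reason is that every such approximation algorithm can be amplified: polynomially many calls to it double its guarantee. On the way we show that prescribing a fixed number of vertices of the cycle costs only a constant factor. Iterating the amplification gives, with no assumption, a deterministic algorithm that finds a cycle of length $2\delta(G)+k^{1-\eps}$ in time $n^{\Oh(\log k)}$.
\end{abstract}

\section{Introduction}

When a theorem guarantees a large solution in every instance, the usual approximation ratio says little about an algorithm. Consider a $2$-connected $n$-vertex graph $G$ of minimum degree $\delta(G)=n/3$. Dirac's theorem~\cite{Dirac} provides a cycle of length $2\delta(G)$, which is already within a factor $3/2$ of the optimum. What remains to be approximated is the \emph{offset} $k=L-2\delta(G)$, where $L$ is the circumference of $G$, that is, the length of a longest cycle.

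Fomin, Golovach, Sagunov, and Simonov~\cite{FGSS23} initiated the study of this question. Let $f$ be non-decreasing and subadditive, and suppose that a cycle of length $f(L)$ can be found in polynomial time. They proved that a cycle of length $2\delta(G)+\Omega(f(k))$ can then be found as well. Their proof gives $2\delta(G)+f(k)/128-8$.

\begin{quote}
\begin{mdframed}
Does approximating the offset cost anything at all, compared with approximating the length of a longest cycle?
\end{mdframed}
\end{quote}

\subparagraph{Our results.}
For guarantees that grow at a polynomially sublinear rate, the answer is no. The constant $1/128$ can be replaced by $1$, and indeed by any number.

\begin{theorem}\label{thm:main}
Let $f\colon\mathbb{R}_+\to\mathbb{R}_+$ be non-decreasing, and let $f(x)/x^\alpha$ be non-increasing for large $x$, where $\alpha<1$. Suppose that some polynomial-time algorithm finds a cycle of length at least $f(L)$ in every graph of circumference $L$. Then for every constant $C$ there is a polynomial-time algorithm that, given a $2$-connected graph $G$ with $\delta(G)\le|V(G)|/2$ and circumference $2\delta(G)+k$, finds a cycle of length at least
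\[
2\delta(G)+\min\{k,\;C f(k)\}.
\]
\end{theorem}

The condition on $f$ is stronger than the subadditivity assumed in~\cite{FGSS23}. It holds for powers of $\log x$, for $2^{c\sqrt{\log x}}$, and for $x^\alpha$ with any $\alpha<1$.

We do not tighten the reduction of~\cite{FGSS23}. Instead, we improve the algorithm that is fed into it. For $0<\alpha<1$, call $f\colon(0,\infty)\to(0,\infty)$ \emph{$\alpha$-admissible} if $f$ is non-decreasing, $f(1)\le1$, and $f(x)/x^\alpha$ is non-increasing. An \emph{$f$-oracle} returns a cycle of length at least $f(L)$ in any graph of circumference $L\ge3$.

\begin{theorem}\label{thm:amp}
For every $\alpha\in(0,1)$ there are a constant $L_0$ and a deterministic polynomial-time algorithm that, given an $f$-oracle for an $\alpha$-admissible $f$, finds a cycle of length at least $2f(L)$ in every $n$-vertex graph of circumference $L\ge L_0$. The algorithm does not depend on $f$, and it calls the oracle on graphs with $\Oh(n)$ vertices.
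\end{theorem}

One ingredient is of separate interest. The authors of~\cite[Section~2.2]{FGSS23} point out that they have no way to make the oracle approximate a longest cycle through two given vertices. This can be done for any fixed number of vertices.

\begin{theorem}\label{thm:through}
For every $r$ there is a deterministic polynomial-time algorithm that, given an $f$-oracle for an admissible $f$, a graph, and a set $F$ of $1\le|F|\le r$ vertices lying on a cycle of length $\lambda$, finds a cycle through $F$ of length $\Omega(f(\lambda))$. The hidden constant depends only on $r$.
\end{theorem}

Theorem~\ref{thm:amp} can be iterated, starting from the oracle that returns an arbitrary cycle.

\begin{corollary}\label{cor:qp}
Fix $\eps\in(0,1)$. Given an integer $k\ge2$ and a $2$-connected $n$-vertex graph $G$ of circumference at least $2\delta(G)+k$, a cycle of length at least $2\delta(G)+k^{1-\eps}$ can be found deterministically in time $n^{\Oh(\log k)}$.
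\end{corollary}

\subparagraph{Related work.}
Color coding~\cite{AYZ} finds paths of logarithmic length, and Bj\"orklund and Husfeldt~\cite{BH} were the first to go beyond this. Gabow~\cite{Gabow}, and Gabow and Nie~\cite{GN}, reached cycles of length $2^{\Omega(\sqrt{\log L})}$ in polynomial time. In Hamiltonian graphs, Feder and Motwani~\cite{FM} find cycles of length $n^{\Omega(1/\log\log n)}$. Karger, Motwani, and Ramkumar~\cite{KMR} proved that a polynomial-time approximation of the longest path within $2^{\log^{1-\eps}n}$ would put NP in quasi-polynomial time. Finding a cycle of length $2\delta(G)+k$ is fixed-parameter tractable in $k$~\cite{FGSS22}.

Several of our tools have precursors. Following the pieces into which the computed paths cut an optimal cycle is an idea of Gabow~\cite{Gabow}. Lemma~\ref{lem:three} is a weighted, local form of a theorem of Bondy and Locke~\cite{BL}. Ma, Ning, and Zhao~\cite{MNZ} prove a local form using the same extremal choice and the same splitting of chords by parity. Paths that use many connections between two given paths appear in work on the Lov\'asz conjecture, see~\cite{NSTW,BCPS}. Joining paths in rounds through disjoint reservoirs, as in Lemma~\ref{lem:rails}, is used by Christoph, Hunter, and Sudakov~\cite{CHS}. Segal and Verstraete~\cite{SV} merge cycles in tough graphs by means of Mader's theorem, as we do in Lemma~\ref{lem:pack}. That lemma also grows a maximal subcubic subgraph in the manner of Simonovits~\cite{Sim}.

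\subparagraph{Paper structure.}
Section~\ref{sec:overview} outlines the proofs and Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:assemble} shows how to combine many paths into few, and Section~\ref{sec:collect} how to obtain these paths from the oracle. Theorem~\ref{thm:through} is proved in Section~\ref{sec:through} and the other results in Section~\ref{sec:cycles}. Section~\ref{sec:concl} lists open questions.

\section{Overview of the proofs}\label{sec:overview}

Cut a longest cycle $P$ into $q$ equal parts. If the oracle could replace each part separately, we would obtain a cycle of length about $qf(L/q)\ge q^{1-\alpha}f(L)$. So for large $q$ we may lose any constant, and even a small power of $q$. The difficulty is that the paths returned by the oracle intersect one another.

Suppose first that deleting $\Oh(q)$ vertices leaves $q$ components that each contain a fair share of $P$, where $q$ is a large constant. Then we guess these components and treat them one at a time by Theorem~\ref{thm:through}.

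Otherwise the parts of $P$ are well connected. We greedily collect disjoint \emph{dumbbells}, which are long paths with well-connected ends. If we find almost $q$ of them, they can be assembled into one path with little loss. If we get stuck, then a few known paths cut $P$ into many more than $q$ pieces, and we start again at this finer scale. Half of the known paths now serve as the places where new dumbbells attach, and the other half connect the new dumbbells to each other. The number of pieces cannot exceed $L$, so some stage succeeds. We then assemble its dumbbells by going back through the stages.

For Theorem~\ref{thm:through} we make a similar distinction. If a few vertices separate many parts of the optimal cycle, we reroute the cycle until at most two of its passages through one part remain, and we solve the problem for two paths directly. Otherwise, dumbbells give a path whose length no small cut can split, and a cycle through $F$ can be made to absorb a constant fraction of it.

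\section{Preliminaries}\label{sec:prelim}

\subparagraph{Graphs.}
Graphs are finite, simple, and undirected. Disjoint means vertex-disjoint, $|Q|$ is the number of edges of a path $Q$, and logarithms are binary. An \emph{$A$--$B$ path} runs from $A$ to $B$ and has no inner vertex in $A\cup B$. A \emph{$T$-ear} is a path that meets the vertex set $T$ exactly in its two distinct ends.

We often cut a path inside an edge. A \emph{point} is a vertex or an inner point of an edge. For a finite set of points or a subgraph $S$, we write $G-S$ for what remains of $G$, viewed as a topological space, after removing $S$. Edges may have non-negative weights $w$, spread uniformly along them. The algorithms subdivide edges at the polynomially many points they use, so Menger's theorem applies as usual.

\subparagraph{Algorithms.}
To \emph{find} an object means to compute it deterministically in polynomial time. To \emph{guess} means to try polynomially many options, discard the runs that fail, and keep the best result. An $\alpha$-admissible $f$ is subadditive, and for $x,t\ge1$ it satisfies $f(x)\le x$ and $f(x/t)\ge f(x)/t^\alpha$. We use the following known results.

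\begin{proposition}[{\cite[Section~3, and Theorem~1 with its proof]{FGSS23}}]\label{prop:fgss}
Let $f$ be non-decreasing and subadditive. Given an $f$-oracle, one can find
\begin{enumerate}
\item[(i)] an $x$--$y$ path of length at least $f(\lambda)/2$, whenever an $x$--$y$ path of length $\lambda$ exists, by one call on a graph with at most $2n$ vertices;
\item[(ii)] a cycle of length at least $2\delta(G)+f(k)/128-8$ in a $2$-connected graph $G$ with $\delta(G)\le n/2$ and circumference $2\delta(G)+k$.
\end{enumerate}
\end{proposition}

We call the algorithm in (i) the \emph{path oracle}.

\begin{proposition}[\cite{RS}]\label{prop:rs}
A fixed number of internally disjoint paths with prescribed ends can be found whenever they exist.
\end{proposition}

Given disjoint vertex sets, a \emph{connector} is a path with ends in two different sets and no inner vertex in any of them.

\begin{proposition}[\cite{Mader}, see \cite{CCG} for an algorithm]\label{prop:mader}
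One can find, for some $\nu$, a family of $\nu$ disjoint connectors and a set of at most $2\nu$ vertices meeting all connectors.
\end{proposition}

A vertex set $X$ is \emph{$c$-linked} to $T$ if there are paths from $X$ to $T$, one starting at each vertex of $X$, such that every vertex lies on at most $c$ of them. For an integer $c\ge1$ these sets are the independent sets of a matroid, a \emph{gammoid}, whose rank is computed by maximum flow. By the integrality of flows, a $c'$-linked set $X$ has rank at least $|X|\min\{1,c/c'\}$ in it.

\section{Assembling long paths}\label{sec:assemble}

This section does not use the oracle.

\subsection{Paths and small cuts}

\begin{lemma}\label{lem:three}
Let $A,B$ be disjoint sets joined by three disjoint paths, and let $E$ be an $A$--$B$ path. One can find two disjoint $A$--$B$ paths of total weight at least $w(E)/7$.
\end{lemma}

\begin{proof}
By minimum-cost flow, choose disjoint $A$--$B$ paths $W_1,W_2,W_3$ whose union $W$ has as few edges outside $E$ as possible. Both ends of $E$ lie on $W$, since otherwise an end portion of $E$ could replace an end portion of some $W_i$. A \emph{chord} is a subpath of $E$ whose only points on $W$ are its two ends. Every cycle in $E\cup W$ has an edge outside $E$, so no chord has both ends on one $W_i$.

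Consider a family of disjoint chords avoiding $A\cup B$. Write $e\to e'$ if an end of $e$ precedes an end of $e'$ on some $W_i$, oriented from $A$ to $B$. Suppose this relation has a cycle, and take a shortest one. Each of its steps corresponds to an interval of some $W_i$. No two intervals lie on the same $W_i$, for the start of one would precede the end of the other, giving a shorter cycle. Replacing the intervals by the chords yields three disjoint $A$--$B$ paths with fewer edges outside $E$, a contradiction.

So we can list the family in an order consistent with every $W_i$. Start two walks on two of the $W_i$ and go through the list. Whenever a chord has an end on the currently unoccupied $W_i$, let the walk at its other end cross it. The three choices of the initially unoccupied path keep distinct unoccupied paths throughout. Hence every chord is used for two of the three choices, and one choice collects $2/3$ of the weight of the family.

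Apply this to the odd-numbered and to the even-numbered chords along $E$, omitting the first and last chord. Each omitted chord lies on some pair of disjoint $A$--$B$ paths, and two of the $W_i$ carry $2/3$ of $w(E\cap W)$. The best of these five solutions has weight at least $w(E)/(3\cdot\frac32+2)$.
\end{proof}

\begin{lemma}\label{lem:zones}
For every $N$ there is $\zeta_N\in(0,1)$ with the following property. Given a path $J$ of weight $\omega>0$ in $G$, one can find either a cycle of weight at least $\zeta_N\omega$, or a set $S$ of at most $4N$ points and $N$ components of $G-S$, called \emph{zones}, such that
\begin{itemize}
\item each zone contains a subpath of $J$ of weight $\zeta_N\omega$;
\item every subpath of $J$ from a zone to another zone, or to an end of $J$, has weight at least $\zeta_N\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Cut $J$ into $N$ groups of $4N+5$ parts, all of equal weight. For the second and for the second-last part of each group, let $A$ and $B$ be the portions of $J$ before and after that part. If there are three disjoint $A$--$B$ paths, then Lemma~\ref{lem:three} gives two paths that close into the desired cycle through $A$ and $B$. Otherwise put into $S$ at most two points meeting all $A$--$B$ paths. In each group, one of the $4N+1$ central parts has no inner point in $S$. Its component meets $J$ only between the first and the last part of the group, and we take it as a zone.
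\end{proof}

\subsection{Spiders}

Fix some disjoint paths, called \emph{rails}. A \emph{spider of value $v$} is a connected subgraph that meets the rails in finitely many points, its \emph{feet}. Any two feet must be joined in it by a known path of weight at least $v$ with no inner point on a rail.

\begin{lemma}\label{lem:rails}
Fix $\eps>0$ and let $N$ be large. Suppose we are given $b$ rails and disjoint spiders of total value $V$. Suppose every spider has at least $N^\eps$ feet and every rail carries at most $N$ feet. Then one can find at most $b$ disjoint paths of total weight at least $N^{-\eps}V$ in their union.
\end{lemma}

\begin{proof}
Put $k_0=\lceil\log^3N\rceil$ and $J=\lceil\log N\rceil$. Assume first that every spider has feet on $k_0$ different rails. Color the rails at random with $J+2$ colors. A spider misses some color with probability at most $1/2$. By conditional expectations we find a coloring for which spiders of total value at least $V/2$ see all colors, and we keep only these.

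We arrange them into \emph{strings}, which are sequences of spiders in which consecutive ones are joined along a rail. Initially each spider is a string. In round $i\le J$, every string offers a foot of color $i$ of one of its end spiders. Along each rail of color $i$, join the first offered foot to the second, the third to the fourth, and so on. If $b_i$ rails have color $i$, then $s$ strings become at most $(s+b_i)/2$ strings. We start with at most $bN$ strings, so we end with at most $2b$. Feet of the two unused colors turn the strings into disjoint paths collecting all their value. The $b$ heaviest have total weight at least $V/4$.

In general, put $h=\lceil4/\eps\rceil$ and $M=\lceil N^{1/h}\rceil$. Split each rail into at most $M$ disjoint subpaths, its children, with balanced numbers of feet. Continue recursively to depth $h$, where each subpath has at most one foot. As $N^\eps>k_0^{h+1}$, each spider has feet on $k_0$ rails or on $k_0$ children of one subpath. Hence spiders of total value at least $V/(h+1)$ are either all of the first kind, and we are done, or all assigned to subpaths of one depth.

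Let $I$ be such a subpath, with assigned value $V_I$. Form strings using the children of $I$ as rails. One string has value at least $V_I/(4M)$. Some child of an unused color carries feet of spiders of this string of total value at least $V_I/(4M^2)$. Join the first and the last of these spiders along that child. If they coincide, join two feet of that spider along $I$ instead. We obtain a cycle of weight at least $V_I/(4M^2)$ that meets $I$ at least twice. Follow $I$ from both ends up to this cycle and continue along its heavier arc. Doing so for every $I$ reroutes the rails into disjoint paths of total weight at least $V/(8M^2(h+1))\ge N^{-\eps}V$.
\end{proof}

\begin{lemma}\label{lem:ears}
Fix $\eps>0$ and let $N$ be large. Let $\cA$ and $\cB$ be families of at most $b$ paths each, all disjoint. Suppose we are given $t\le N$ disjoint $V(\cB)$-ears, each of weight at least $\omega$, and $t$ disjoint paths in $G-V(\cB)$ leading from different ears to $\cA$. Then one can find at most $b$ disjoint paths of total weight at least $N^{-3\eps}t\omega$.
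\end{lemma}

\begin{proof}
Put $k=\lceil N^\eps\rceil$. If $t\le2kb$, output $\min\{t,b\}$ ears. Otherwise consider the union of the ears, the $t$ paths, and $\cA$. It has maximum degree at most $6$ and at most $b$ components, and the ends of the ears are leaves. Take a maximal forest in it containing all ears, and root its trees at inner points. In each ear, select an end whose distance in weight from the top point of that ear is at least $\omega/2$.

The path between two selected ends of one tree passes through the top point of at least one of the two ears, since the ears are disjoint. So it has weight at least $\omega/2$. Repeatedly cut off a lowest subtree with at least $k$ selected ends; it has at most $6k$ of them. This gives at least $(t-kb)/(6k)\ge t/(12k)$ disjoint subtrees. Pruned to their selected ends, they are spiders of value $\omega/2$ on the rails $\cB$. Apply Lemma~\ref{lem:rails}.
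\end{proof}

\subsection{Merging or separating}

The next lemma reduces the number of paths at a small cost in weight, unless it finds many ears or a small set that separates many heavy parts.

\begin{lemma}\label{lem:pack}
For every $\eps\in(0,1)$ there is an integer $K\ge2$ with the following property. Suppose we are given $T\subseteq V(G)$, integers $1\le p^*\le p$, and at most $p$ disjoint paths in $G-T$ of total weight $W>0$. Put
\[
\omega(R)=\frac{W}{KR}\Big(\frac Rp\Big)^{\eps},\qquad\text{so that }\ \omega(R)\ge\frac{W}{Kp}\ \text{ for } R\le p.
\]
Then one can find one of the following, where $p^*\le R\le p$:
\begin{enumerate}
\item[(a)] at most $p^*$ disjoint paths in $G-T$ of total weight at least $p^*\omega(p^*)$;
\item[(b)] at least $R/K$ disjoint $T$-ears, each of weight at least $\omega(R)$;
\item[(c)] a set $S$ of at most $KR$ points and at least $R/K$ components of $G-S$ that avoid $T$, each of weight at least $\omega(R)$.
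\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a large constant depending on $\eps$. A \emph{round} receives at most $R$ disjoint paths in $G-T$ of total weight at least $W_R=W(R/p)^\eps$. It returns (b), or (c), or at most $2R/B$ disjoint paths in $G-T$ of total weight at least $cB^{-\eps/2}W_R$, where $c>0$ is absolute. For large $B$ this weight is at least $W_{\lfloor2R/B\rfloor}$. So we can start with $R=p$ and repeat until at most $p^*$ paths remain, which gives (a).

To perform a round, cut out of the given paths $R$ disjoint \emph{rows} of weight $\omega=W_R/(3R)$ each, and disregard all other weight.

\medskip\noindent\textbf{From rows to cycles.}
Put $\eta=\min\{1/40,\zeta_2/10\}$ and let $H$ be the union of the rows. Repeatedly add to $H$ a path of $G-T$ that meets $H$ exactly in its two ends, both of degree at most two in $H$. The path must either join two components of $H$, or increase the weight lying on cycles of $H$ by at least $\eta\omega$. Stop when no such path exists or when the weight on cycles reaches $\eta R\omega$. At most $R$ paths of each kind are added.

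Suppose that the weight on cycles reaches $\eta R\omega$. A random element of the cycle space contains half of it on average, and conditional expectations find such an element. As $H$ is subcubic, this element consists of at most $R$ disjoint cycles.

Otherwise, let $S_0$ be the set of the at most $4R$ points of degree three in $H$. At least $R/2$ rows contain a subpath $J$ of weight $\omega/10$ avoiding $S_0$, and at least $R/4$ of these subpaths lie on no cycle of $H$. For each of them, let $G_J$ consist of $J$ and the components of $G-T-H$ that attach to $J$ and to no other point of $H-S_0$. The graphs $G_J$ are disjoint. Since no path can be added, $G_J$ includes every component attached to a point of $J$ that is at weight at least $\eta\omega$ from both ends of $J$.

Apply Lemma~\ref{lem:zones} to each $J$ in $G_J$, with $N=2$. It gives a cycle of weight at least $\eta\omega$, or a set $S_J$ and two zones. By the last observation, these zones are components of $G-T-S_0-S_J$. If each zone attaches to two vertices of $T$ not used so far, form a $T$-ear through one zone, along $J$, and through the other zone. It has weight at least $\eta\omega$. Otherwise one zone is separated from $T$ by $S_0$, $S_J$, the used vertices of $T$, and at most one more vertex. One of these three events occurs for at least $R/12$ subpaths $J$. The second event gives (b) and the third gives (c).

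\medskip\noindent\textbf{From cycles to fewer paths.}
We may now assume that $G-T$ contains at most $R$ known disjoint cycles of total weight at least $2c_1R\omega$, where $c_1$ is absolute. Discard those of weight below $c_1\omega$. A cycle or path of weight at least $B\omega$ is \emph{frozen}, and the other cycles are \emph{live}. Put $t=\lceil4B/c_1\rceil$. Let $G'$ be $G-T$ with the frozen objects removed, and apply Proposition~\ref{prop:mader} to the live cycles in $G'$.

Suppose it returns more than $t^3R$ connectors. If two cycles are joined by more than $t^2$ of them, cut each of the two into $t$ arcs of equal weight. Two connectors join the same pair of arcs, so we can merge the cycles at a loss of at most $2B\omega/t\le c_1\omega/2$. Otherwise more than $tR$ pairs of cycles are joined, so we can find a path through $t$ cycles. Taking at least half of the weight of each, we replace these cycles by a frozen path. We repeat until at most $t^3R$ connectors are returned. Weight at least $c_1R\omega/4$ survives, and a set $S_1$ of $\Oh(R)$ points separates the live cycles from each other in $G'$.

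For each live cycle in turn, look in $G-S_1$ for $B+1$ disjoint \emph{legs}. These are paths from the cycle to $T$ or to the frozen objects that avoid the ends of earlier legs. Legs of different cycles are then disjoint. If the legs do not exist, record a cut of at most $B$ points. One of the following four classes has weight at least $c_1R\omega/16$.
\begin{itemize}
\item \emph{Frozen objects.} There are at most $R/B$ of them. Open the cycles into paths and return all these paths.
\item \emph{Cycles without legs.} Let $S$ consist of $S_1$, the recorded cuts, and the far ends of all legs. A component of $G-S$ meeting such a cycle meets neither $T$ nor another live cycle. The set $S$ cuts these cycles into $\Oh(R)$ arcs, and each cycle has weight below $B\omega$. So $\Omega(R)$ of them contain an arc of weight $\Omega(\omega)$, which gives (c).
\item \emph{Cycles with two legs ending in $T$.} There are $\Omega(R)$ of them, and each gives an ear with half its weight. This is (b).
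\item \emph{Cycles with $B$ legs ending on frozen objects.} They are spiders, each of value half its weight. Cut the frozen objects into at most $2R/B$ rails with at most $B^2$ feet each. Lemma~\ref{lem:rails}, with $N=B^2$ and $\eps/4$, completes the round.\qedhere
\end{itemize}
\end{proof}

\subsection{Dumbbells}

\begin{definition}
Fix $T\subseteq V(G)$, an integer $D$, and a real $\ell>0$. A \emph{dumbbell} is a path with no inner vertex in $T$ that consists of two \emph{heads} and a \emph{middle} of at least $\ell$ edges between them. Each head is either a single vertex of $T$, or a path avoiding $T$ on which $D$ vertices are designated as \emph{marks}. Given disjoint dumbbells, we spread weight $\ell$ evenly over each middle and put no weight elsewhere.
\end{definition}

Thus the length of any cycle is at least its weight.

\begin{lemma}\label{lem:group}
For every $C\ge1$ there is an integer $K\ge2$ such that the following holds for all $D,m\ge K$. Suppose we are given $m$ disjoint dumbbells. Call a set \emph{rich} if it contains at least $D/K$ marks of one head. Assume that, for every set $S$ of at most $Km$ points, at most $m/K$ components of $G-S$ are rich and avoid $T$. Then one can find at least $m/K$ disjoint paths that are either all $T$-ears of weight at least $\ell/K$, or all paths in $G-T$ of weight at least $C\ell$.
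\end{lemma}

\begin{proof}
Hidden constants in this proof do not depend on $D$ or $K$, and $K$ is chosen last. We use Lemma~\ref{lem:pack} with $\eps=1/2$.

Apply that lemma to the central halves of the middles, with $p=m$ and $p^*=\lceil m/C_1\rceil$ for a large $C_1=C_1(C)$. In case (a) the total weight is at least $4C\ell p^*$, and cutting gives $\Omega(m)$ paths of weight $C\ell$. In case (b) we are done too. In case (c) we get a set $S$ of $\Oh(m)$ points. By the assumption, $\Omega(m)$ components of $G-S$ avoid $T$, have weight $\Omega(\ell)$, and are not rich. Since $S$ cuts the middles into $\Oh(m)$ arcs, $\Omega(m)$ middles contain a subpath of weight $\Omega(\ell)$ inside one of these components. Choose one such \emph{core} in each of them and discard the other dumbbells. Fix $y$ such that any $y/2$ cores have total weight at least $C\ell$.

Obtain $G^+$ by adding a clique of $4(K+D)m$ new vertices, all adjacent to all of $T$. Extend every head in $T$ by $D$ private vertices of the clique, which form its new head and are all marked.

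\begin{claim}\label{cl:heads}
For every constant $z$ there is $\theta(z)>0$ such that, given $p=\Omega(m)$ heads, one can find, for some $t\ge\theta(z)p$, at most $t/z$ disjoint paths in $G^+$ that avoid the cores and meet $t$ of these heads.
\end{claim}

Remove the cores, and temporarily put weight one between consecutive marks of the given heads and none elsewhere. Apply Lemma~\ref{lem:pack} to the heads, with the empty set in the role of $T$ and $p^*=\lceil p/C_2\rceil$. In case (a) the paths meet $\Omega(p/\sqrt{C_2})$ heads, with an absolute constant, which suffices for large $C_2=C_2(z)$. Case (b) cannot occur. In case (c) we get a set $S'$ of $\Oh(m)$ points and $\Omega(m)$ components of weight $\Omega(D)$. As $S\cup S'$ cuts the heads into $\Oh(m)$ arcs, $\Omega(m)$ of these components contain a rich arc. A rich component of $G^+-(S\cup S')$ avoids the cores, so these arcs lie in different components of $G^+-(S\cup S')$. At most one of those contains vertices of the clique or of $T$. This contradicts the assumption and proves the claim.

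Apply the claim with $z/\theta(z)$ to one head of each dumbbell. Then apply it with $z$ to the other heads of the dumbbells whose first head was met. We obtain $t=\Omega(m)$ dumbbells and two families $\cP_1,\cP_2$, each of at most $t/z$ disjoint paths, that together meet both heads of each of these dumbbells. Extend their cores along the dumbbells up to the first contacts with $\cP_1\cup\cP_2$. Call the resulting $t$ disjoint paths \emph{links}.

The two families may intersect, and we repair this next. Let $z_1$ be large compared with $y$. Choose constants $1=u_0<\dots<u_4<z$ whose consecutive ratios are large compared with $z_1$. Call the components of $\bigcup\cP_2-\bigcup\cP_1$ \emph{stretches}. For some $i\le3$, at most $t/2$ ends of links lie on stretches carrying more than $u_i$ and at most $u_{i+1}$ ends. Discard these links. As rails, take the paths of $\cP_1$, the stretches with more than $u_{i+1}$ ends, and the stretches containing an end of a path of $\cP_2$. There are $\Oh(t/u_{i+1})$ rails.

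Every other stretch reaches $\cP_1$ in both directions, at distinct points. So each remaining link extends along such stretches to a path meeting the rails exactly in its two ends. An extended link meets $\Oh(u_i)$ others, so $t'=\Omega(t/u_i)$ of them are disjoint. The constants in the last three estimates are absolute, so there are at most $t'/z_1$ rails.

Cut the rails into at most $3t'/z_1$ blocks with at most $z_1$ ends each. As long as $t'/2$ links have both ends in unused blocks, we can find a path through $y$ of them that uses at most $y+1$ blocks. Indeed, consider the multigraph that these links form on the blocks. If more than $3(y+1)t'/z_1$ pairs of blocks are joined, counting loops, it has a path with $y$ edges. Otherwise $z_1/(6y+6)$ links join the same pair of blocks. If the two blocks differ, the Erd\H{o}s--Szekeres theorem gives $y$ links that are monotone on both, and we zigzag through them. If they coincide, either $y$ links span disjoint intervals and we traverse them in turn, or many span a common point and we split the block there.

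This produces $\Omega(m)$ disjoint paths in $G^+$ with $y$ cores each. Cut such a path at its vertices in $T$. Either some piece is a $T$-ear of $G$ containing a core, or one of the two end pieces contains a path of $G-T$ with $y/2$ cores. Output the more frequent kind.
\end{proof}

\section{Collecting dumbbells}\label{sec:collect}

From now on we have an $f$-oracle for an admissible $f$. The next lemma either finds many dumbbells, or finds a few paths that cut most long ears into short pieces.

\begin{lemma}\label{lem:greedy}
Fix integers $D\ge3$ and $s\ge4$. Given $T\subseteq V(G)$, positive integers $m$ and $\ell_0$, and gammoids $\cM_1,\dots,\cM_t$ on $V(G)\setminus T$, one can find one of the following.

\emph{Success:} $m$ disjoint dumbbells with $\ell=\ell_0/(6s)$. The set of all marks is $1$-linked to $T$. Each dumbbell contains a \emph{representative} vertex outside $T$, and in every $\cM_i$ the representatives form a union of $s$ independent sets.

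\emph{Failure:} a family $\cE$ of fewer than $m$ disjoint paths avoiding $T$, empty if $m\le s$, with the following property. Let $u\ge1$, and let $\cQ$ be any family of disjoint $T$-ears with inner vertices such that every set $X$ of inner vertices of different ears has rank at least $|X|/u$ in each $\cM_i$. Then all but $\Oh((1+tu)m)$ ears $Q\in\cQ$ satisfy:
\begin{enumerate}
\item[(i)] if $Q'\subseteq Q$ is a subpath with $|Q'|\ge1$ whose interior meets at most one path of $\cE$, then $\max\{1,f(|Q'|)/2\}<\ell_0$;
\item[(ii)] if $Q$ meets $U\in\cE$ in a vertex $v$, then $U$ has, on each side of $v$, three vertices that are $1$-linked to $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cM_0$ be the gammoid on $V(G)$ of the sets that are $1$-linked to $T$. We maintain an independent set $I_0$ of $\cM_0$ and $s$ independent sets of each other $\cM_i$. They are initially empty and only grow. Let $\Phi$ be the union of their closures. In this proof, rank refers to the contraction $\cM_0/I_0$ unless another matroid is named.

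We also maintain disjoint dumbbells of two kinds. \emph{Fixed} dumbbells lie in the closure of $I_0$, and \emph{loose} ones avoid $T$. A vertex $v$ of a loose dumbbell is \emph{marginal} if the vertices strictly on one side of $v$ have rank below $2D$. The marginal vertices of one dumbbell have rank at most $4D$.

In a step, we call the path oracle for all choices of $U,x,y$ as follows. Here $U$ is a loose dumbbell or is empty. Each of the distinct vertices $x,y\notin\Phi$ lies in $T$ or is a non-marginal vertex of a loose dumbbell other than $U$. We ask for an $x$--$y$ path that uses no edge inside $T$ and whose interior avoids $T$, $\Phi$, and the loose dumbbells other than $U$. If no answer has length at least $\ell_0$, we report failure, and $\cE$ is the family of loose dumbbells.

Otherwise let $E$ be such an answer, and discard the at most three loose dumbbells that it meets. If $|E|\ge12s$, choose $3s$ disjoint \emph{blocks}, each of at least $|E|/(6s)$ edges, in the interior of $E$. There are two cases.
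\begin{itemize}
\item \emph{The blocks exist and all have rank at least $2sD$.} Consecutive triples of blocks give $s$ loose dumbbells. Choose their marks greedily in the outer blocks and add them to $I_0$.
\item \emph{Otherwise}, let $E'$ be a block of smaller rank, or $E$ itself if $|E|<12s$. Extend $E'$ in each direction, first along $E$ and then along the discarded dumbbell containing $x$ or $y$. Stop on reaching $T$ or when the added part has rank $2D$. This is possible because $x$ and $y$ are not marginal; if they lie on the same dumbbell, we move away from each other. The result is a dumbbell of rank $\Oh(1)$. Add its marks to $I_0$, enlarge $I_0$ until it spans the dumbbell, and declare the dumbbell fixed.
\end{itemize}
Choose the new representatives on $E$, outside $T$. They avoid $\Phi$, so in each $\cM_i$ with $i\ge1$ we can add them to different ones among its $s$ sets. We report success as soon as there are $m$ dumbbells. The number of loose dumbbells plus four times the number of fixed ones grows in each step. So there are at most $4m$ steps, and all the independent sets have size $\Oh(m)$. If $m\le s$, the first step creating loose dumbbells ends in success.

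Suppose we fail. Vertices of different ears of $\cQ$ are independent in $\cM_0$, so $\Oh(m)$ ears meet the closure of $I_0$ or a marginal vertex. Similarly, $\Oh(tum)$ ears meet the rest of $\Phi$. Every other ear $Q$ satisfies (ii). For (i), extend $Q'$ within $Q$ as far as possible without its interior meeting a further loose dumbbell. The extended path is feasible for one of the calls, and that call returned a path shorter than $\ell_0$.
\end{proof}

To start the process we need a set $T$ with many long ears. It is obtained by contracting suitable paths.

\begin{lemma}\label{lem:ports}
For every $D$ there is $\theta>0$ with the following property. Let the vertices of an unknown cycle $P$ be partitioned into a constant number $p\ge1/\theta$ of subpaths, called \emph{segments}. One can guess $2q$ disjoint paths, called \emph{ports}, where $\theta p\le q\le p$, such that:
\begin{itemize}
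\item each port meets exactly $2D$ segments, one of which is its \emph{own}, and different ports have different own segments;
\item $P$ contains $q$ disjoint paths that join the ports in pairs, have no inner vertex on a port, and each contain a whole segment in their interior.
\end{itemize}
\end{lemma}

\begin{proof}
Guess a vertex $v_i$ of the $i$th segment, and use Proposition~\ref{prop:rs} to find a path through $v_1,\dots,v_p$ in this order. For $i\equiv1\pmod{2D}$ with $i+2D-1\le p$, let $\Pi_i$ be its shortest forward subpath that starts at $v_i$ and meets $2D$ segments. It ends no later than $v_{i+2D-1}$, so these candidates are disjoint. The own segment of $\Pi_i$ is the $i$th.

Let $N_i$ be the set of indices at distance at most one from the index of a segment met by $\Pi_i$. Then $i\in N_i$ and $|N_i|\le6D$. Divide the candidates into consecutive groups of a large size depending only on $D$. By the sunflower lemma, $12D+2$ of the sets $N_i$ in a group have the same pairwise intersection. For two consecutive indices $i<i'$ among these, the interval $[i,i']$ avoids that intersection. The part of $P$ from $v_i$ to $v_{i'}$ contains a $\Pi_i$--$\Pi_{i'}$ path $Q$. The ends of $Q$ are not in equal or adjacent segments, so $Q$ has a segment in its interior.

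The two candidates chosen in one group meet the paths $Q$ of at most $4D$ other groups. So a $1/(8D+1)$ fraction of the groups is free of such conflicts, and we guess their candidates.
\end{proof}

Contract each port to a vertex. Call the resulting graph $G_0$, and let $T_0$ be the set of contracted vertices. The $q$ paths of Lemma~\ref{lem:ports} become disjoint $T_0$-ears.

If Lemma~\ref{lem:greedy} succeeds for $(G_0,T_0)$, its dumbbells \emph{lift} to dumbbells for $(G,\emptyset)$. To lift a head in $T_0$, follow its port in a direction in which it meets $D$ segments, and mark one vertex in each of these segments. The required vertices are guessed. For the lifted dumbbells, every finite set $S$ of points, and every $d>0$,
\begin{equation}\label{eq:ports}
\begin{gathered}
\text{at most $5|S|/d$ components of $G-S$ contain}\\
\text{at least $d$ marks of one head but no whole segment.}
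\end{gathered}
\end{equation}
Indeed, if the head lies on a port, such a component contains at least $d$ of the at most $2|S|$ arcs into which $S$ cuts the segments that it hits. Any other mark has a path to a port. This path, the port, and the port's own segment form a connected set, which $S$ must hit if the mark lies in such a component. Each point lies in at most three of these sets.

\section{Approximating cycles through given vertices}\label{sec:through}

\subsection{Two disjoint paths}

Given four terminals, a \emph{linkage} is a pair of disjoint paths whose ends are the terminals. It induces one of three \emph{pairings}.

\begin{lemma}\label{lem:two}
One can find a list of at most three linkages with the following property. If there is a linkage of length $\lambda$ with pairing $\pi$, then for each pairing $\pi'\ne\pi$ the list contains a linkage of length at least $f(\lambda)/300$ whose pairing is not $\pi'$.
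\end{lemma}

\begin{proof}
Call the path oracle for each pair of terminals, with the other two deleted. The longest answer $E$ has $|E|\ge f(\lambda)/4$. By minimum-cost flow, find a linkage $(a,b)$, of any pairing, with the fewest edges outside $E$. Define chords as in Lemma~\ref{lem:three}. Every chord joins $a$ to $b$. No two chords are disjoint, since two disjoint chords could replace the portions of $a$ and $b$ between them. So there are at most two chords, and $a\cup b$ or a chord has length at least $|E|/3$.

Assume for now that the two paths of each linkage we meet are joined by three disjoint paths. Two disjoint $a$--$b$ paths extend along $a$ and $b$ to a linkage of a different pairing. So Lemma~\ref{lem:three}, applied to a long chord if there is one, gives a linkage $(a',b')$ of length at least $|E|/21$. Take three disjoint $a'$--$b'$ paths and extend each pair of them to a linkage. Every edge of $a'\cup b'$ lies in one of these three linkages. Hence we have linkages of length at least $|E|/63\ge f(\lambda)/300$ with two different pairings, as required.

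If the assumption fails for a linkage $(a,b)$, Menger's theorem splits the graph into edge-disjoint subgraphs $H_1\supseteq a$ and $H_2\supseteq b$ sharing a set $S$ of at most two vertices. Let $B_1$ consist of $S$ and the ends of $a$, and let $B_2$ consist of $S$ and the ends of $b$. We compute candidates in each $H_i$:
\begin{itemize}
\item the empty graph;
\item the answer of the path oracle for each pair in $B_i$, with each subset of the remaining vertices of $B_i$ deleted;
\item if $|B_i|=4$, the list returned by one recursive call with terminals $B_i$.
\end{itemize}
Among all unions of two candidates, keep a longest linkage of each pairing. Both $H_i$ have edges, so the recursion tree has linear size.

For correctness, close the given linkage into a cycle by two new edges forming $\pi'$. Its edges in $H_1$ form at most two paths with ends in $B_1$. A single path can be replaced by the candidate with the same ends that avoids the vertices of $B_1$ not on it. If there are two paths, the rest of the cycle induces a pairing of $B_1$ different from theirs. Any linkage in $H_1$ avoiding that pairing completes the cycle, and induction provides a long one. Then treat $H_2$ in the same way. The bound follows from the subadditivity of $f$.
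\end{proof}

\subsection{Rerouting a cycle}

A path \emph{visits $X_1,\dots,X_N$ in order} if it meets all these sets and its contacts with each $X_i$ precede those with $X_{i+1}$.

\begin{lemma}\label{lem:lanes}
Let $a,b,c$ be disjoint subpaths of a cycle $Z$, each visiting the disjoint sets $X_1,\dots,X_N$ in order, where $N\ge7$. Suppose every $X_i$ contains an $a$--$b$ path and a $b$--$c$ path with no inner point on $Z$. Then one can find a cycle that contains $Z-(a\cup b\cup c)$ and leaves $Z$ only inside the first three and last three sets. From $X_4$ to $X_{N-3}$ it follows any prescribed one of $a,b,c$ and avoids the other two.
\end{lemma}

\begin{proof}
Remove the central portions of $a,b,c$. Three paths remain, with three ends on the side of $X_1$ and three on the side of $X_N$. In $X_1$, join the ends on $a$ and $b$, or those on $b$ and $c$. At most one of the two options closes a cycle, and we take the other. Do the same in $X_N$. A single path remains, with one end on each side. Move these ends to the prescribed subpath using $X_2,X_3$ and $X_{N-1},X_{N-2}$, and join them along it.
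\end{proof}

\begin{lemma}\label{lem:absorb}
For every $r$ there are constants $D_0\ge5r+4$ and $C_0\ge1$ with the following property. Let $F\subseteq F'$ be sets of vertices on a common cycle, with $1\le|F|\le r$ and $|F'|\le6r+5$. Let $E$ be a path of weight at least $C_0\tau$, where $\tau>0$. Assume that for every set $S$ of at most $D_0$ points, one component of $G-S$ contains all but at most $\tau$ of the weight, and that this component meets $F'$ if $|S|\le5r+4$. Then one can find a cycle through $F$ of weight at least $\tau/2$.
\end{lemma}

\begin{proof}
Put $r'=6r+5$, $N=74r'$, $D_0=3N+r'+2$, and $\tau_1=4\tau/\zeta_{r+1}$. Find a cycle $Z$ through $F'$. Its \emph{strands} are its maximal subpaths on vertices outside $F'$. A \emph{chord} is a subpath of $E$ whose only points on $Z$ are its ends. A chord with both ends on one strand can replace a portion of that strand. Two disjoint chords that join the same two strands and cross on $Z$ can replace a portion of each. Both moves reduce the number of edges of $Z$ outside $E$, and we apply them exhaustively. We may assume that $w(Z)<\tau$.

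\medskip\noindent\textbf{Case 1.} \emph{Some component of $E-Z$ has weight above $\tau_1$.}
Apply Lemma~\ref{lem:zones} in $G-Z$ to its central half, asking for $r+1$ zones. A resulting cycle has weight above $\tau$, so it is joined to $Z$ by $r+1$ disjoint paths. Resulting zones have weight above $\tau$, so each attaches to at least $r+1$ vertices of $Z$, and we choose a different one for each zone. Either way, two of the $r+1$ vertices on $Z$ bound an arc with no inner vertex in $F$. Replace this arc by a path through the heavier side of the cycle, or through the two zones and along $E$.

\medskip\noindent\textbf{Case 2.} \emph{All components of $E-Z$ have weight at most $\tau_1$.}
Ignore the two end components and the chords with an end in $F'$. Classify the other chords by their parity along $E$ and by the pair of strands that they join. Call the chords in a heaviest class \emph{rungs}, and let $a,b$ be their strands. The rungs are disjoint and nested. For large $C_0$, they can be divided into $2N+1$ consecutive groups of weight at least $4\tau_1$ each. Let $G'$ be $G$ without the part of $Z$ outside $a\cup b$.

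Consider an odd-numbered group. Let $A$ be the path formed by its first rung and the parts of $a$ and $b$ before that rung. Define $B$ likewise from its last rung and the parts after it. The zigzag through the inner rungs is an $A$--$B$ path of weight at least $2\tau_1$. Suppose $G'$ has three disjoint $A$--$B$ paths. Then Lemma~\ref{lem:three} gives two of total weight at least $\tau$, and we extend them along $A$ and $B$ to the ends of $a$ and $b$. As the rungs are nested, the rest of $Z$ joins the two ends of $A$ and joins the two ends of $B$. So we obtain the required cycle.

Hence each odd group has a cut of two points, which lie on the portions of $a$ and $b$ spanned by that group. Let $S$ be the union of these cuts. The even groups lie in different components $Y_1,\dots,Y_N$ of $G'-S$, which $a$ and $b$ visit in order. There is weight above $\tau$ both inside and outside $Y_i$. So $Y_i$ attaches to at least $N+r'$ vertices of $Z$ outside $a\cup b$.

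Choose a different such vertex $v_i\notin F'$ for each $i$, and a path through $Y_i$ from $v_i$ to its first point on $a\cup b$. For $37$ indices, the $v_i$ lie on the same strand $c$ and the paths end on the same one of $a,b$, say $b$. For seven of them the $v_i$ are monotone on $c$. Apply Lemma~\ref{lem:lanes} to these seven sets $Y_i\cup\{v_i\}$, prescribing $a$. In the fourth set, $b$ and the rungs are now unused. Reroute $a$ along a zigzag through the rungs of that group, omitting the lightest if their number is odd.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:through}}

Take $D_0,C_0$ from Lemma~\ref{lem:absorb}, and take $K$ from Lemma~\ref{lem:group} for $C=C_0D_0$. Put $m=3K$, $D=15K^3+5D_0$, and $D_1=3K^2+D_0$. Then choose a large constant $M$, and after it a large constant $n_0$.

Let $P$ be a cycle of length $\lambda$ through $F$. If $\lambda<4n_0$, any cycle through $F$ will do. Otherwise fix $n_0$ disjoint subpaths of $P$, called \emph{windows}, each of length at least $\lambda/(2n_0)$. For a finite set $S$ of points, let $h(S)$ be the number of components of $G-S$ that contain a window. Fix $S$ maximizing $D_1h(S)-|S|$. Comparison with the empty set gives $|S|\le D_1h(S)$. The algorithm tries both of the following cases.

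\medskip\noindent\textbf{Case 1.} $h(S)\ge M$.
The cycle $P$ is cut into at most $D_1h(S)$ arcs. So at least $M/2-r$ components contain a window, avoid $F$, and contain at most $2D_1$ arcs. Their vertices and whole edges form disjoint connected subgraphs $X_1,X_2,\dots$. Let $s_{i,k}$ be the $k$th path of $P\cap X_i$ along $P$, counted from a fixed vertex of $F$.

By Ramsey's theorem we may keep $N$ of the $X_i$, where $N\to\infty$ with $M$, such that the following data do not depend on the indices: the number of paths in $P\cap X_i$, which of them contains a window, the component of $P-F$ containing each, and the relative order of the paths of $X_i$ and $X_{i'}$ for $i<i'$.

For two values $k,k'$ there are then two possibilities. Either all paths $s_{i,k}$ lie on one side of all paths $s_{i',k'}$, or the paths of these two kinds appear together in monotone order of their first index. The second relation is an equivalence. Its classes span disjoint subpaths of $P-F$, which we call \emph{lanes}. Each lane visits $X_1,\dots,X_N$ in order. Let $X_i^+$ be $X_i$ together with the portion of each lane between its first and last contact with $X_i$. These subgraphs are disjoint and connected.

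Suppose there are at least three lanes. Then each $X_i^+$ with $1<i<N$ contains an $a$--$b$ path and a $b$--$c$ path as in Lemma~\ref{lem:lanes}, for some three lanes $a,b,c$. Pass to a subfamily with the same triple and apply that lemma. In the central sets this removes two lanes, and we can keep the lane containing the windows. Repeating this at most $D_1$ times, we obtain a cycle through $F$ and a set $X=X_i$ met by at most two lanes, one of which contains a window in $X$.

The parts of this cycle outside $X$ form at most $2D_1$ paths. At most two of them run between lanes, and these contain all of $F$. Guess $X$, the ends of all these paths, and the positions of the vertices of $F$ on them. Find replacements by Proposition~\ref{prop:rs}. The at most two replacement paths containing $F$ extend to a cycle through a window. Delete their interiors and complete them to a cycle by Lemma~\ref{lem:two}, or by the path oracle if their union is a single path. The resulting cycle has length $\Omega(f(\lambda))$.

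\medskip\noindent\textbf{Case 2.} $h(S)<M$.
Some component $X$ of $G-S$ contains a family $\cW$ of at least $n_0/M-D_1$ windows. For any finite set $S'$ of points, comparing $S$ with $S\cup(S'\cap X)$ shows that
\begin{equation}\label{eq:tough}
\text{at most $1+|S'|/D_1$ components of $G-S'$ contain a window of $\cW$.}
\end{equation}
Partition $P$ into segments containing one window of $\cW$ each, and apply Lemma~\ref{lem:ports}. Guess the largest power of two $\ell_0$ not exceeding $\max\{1,f(\lambda/(2n_0))/2\}$. Run Lemma~\ref{lem:greedy} on $(G_0,T_0)$ with $s=m$ and $t=0$. For large $n_0$, failure would contradict (i). So we get $m$ lifted dumbbells with $\ell=\Omega(f(\lambda))$.

By \eqref{eq:ports} and \eqref{eq:tough}, deleting at most $Km$ points leaves at most $5K^2m/D+1+Km/D_1\le3=m/K$ rich components. Lemma~\ref{lem:group} with $T=\emptyset$ therefore gives a path $E$ of weight at least $C_0D_0\ell$.

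Now let $|S'|\le D_0$. By \eqref{eq:tough}, all windows of $\cW$ missed by $S'$ lie in one component. As $D>5D_0$, by \eqref{eq:ports} this component also contains every dumbbell missed by $S'$. So it contains all but $\tau=D_0\ell$ of the weight. Obtain $F'$ by adding to $F$ a guessed vertex from each of $5r+5$ windows of $\cW$. Lemma~\ref{lem:absorb} gives a cycle through $F$ of length at least $\tau/2=\Omega(f(\lambda))$. \qed

\section{Approximation for cycles}\label{sec:cycles}

\subsection{Proof of Theorem~\ref{thm:amp}}

Put
\[
\beta=1-\alpha,\quad \sigma=\frac\beta2,\quad \rho=\frac\beta4,\quad \gamma=\frac{\rho\sigma}{10},\quad
\Lambda=1+\frac{\log(1/\rho)}{\log(1+\gamma/2)},\quad \eps=\frac{\rho\gamma}{24\Lambda}.
\]
Take $K$ from Lemma~\ref{lem:pack} for $\eps$, and take $K'$ from Lemma~\ref{lem:group} for $C=52K^3$. Put $D=10K'^3$ and $K^*=2\max\{K,K'\}^2$. Finally choose large constants $R_0,n_0,L_0$, in this order. Constants hidden in the estimates below do not depend on $n_0$.

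Let $P$ be a cycle of length $L\ge L_0$. Call $P$ \emph{fragmented} if, for some $R$ with $R_0\le R\le n_0$, there is a set $S$ of at most $K^*R$ points such that $R$ components of $G-S$ each contain portions of $P$ of total length at least $L/R^{1+\sigma}$.

\begin{claim}\label{cl:frag}
If $P$ is fragmented, one can find a cycle of length at least $2f(L)$.
\end{claim}

\begin{proof}
At least $R/2$ of the components contain at most $2K^*$ arcs of $P-S$. Let $X_1,X_2,\dots$ be the subgraphs formed by their vertices and whole edges. Guess these subgraphs, the ends of the paths of each $P\cap X_i$, and their order on $P$. By Proposition~\ref{prop:rs}, find a cycle that enters and leaves the $X_i$ at the same vertices and in the same order.

Now treat the $X_i$ one at a time. Represent each part of the current cycle outside $X_i$ by a new path of length three, and prescribe one inner vertex of it. Together with $P\cap X_i$, these paths form a cycle. Theorem~\ref{thm:through} with $r=2K^*$ thus reroutes the current cycle inside $X_i$ so that it has $\Omega(f(L/R^{1+\sigma}))$ vertices there. The final length is $\Omega(R^{1-(1+\sigma)\alpha}f(L))$, with a constant independent of $R_0$. Since $(1+\sigma)\alpha<1$, this suffices for large $R_0$.
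\end{proof}

Assume from now on that $P$ is not fragmented. Fix $n_0$ disjoint windows on $P$, each of length at least $\lambda_0=L/(2n_0)$.

\begin{claim}\label{cl:block}
There is a family $\cW$ of $\Omega(n_0)$ windows such that, for every set $S$ of at most two vertices, all windows of $\cW$ missed by $S$ lie in one component of $G-S$.
\end{claim}

\begin{proof}
Start with all windows. Whenever a family violates the condition for some $S$, drop the windows hit by $S$ and split the rest into two non-empty families separated by $S$. Let $z_1\ge z_2\ge\dots$ be the final sizes. Each split drops at most two windows, so $\sum z_i\ge n_0/3$. Hence $z_R=\Omega(n_0/R^{1+\sigma/2})$ for some $R$.

The $R$ largest families are pairwise separated by the cuts at their $R-1$ lowest common ancestors in the tree of splits. These cuts divide $P$ into at most $2R$ arcs, and no component of their complement meets two of the families. So half of the families meet at most four arcs each. This gives at least $R/2$ components containing length $\Omega(L/R^{1+\sigma/2})$ of $P$ each. As $P$ is not fragmented, $R$ is bounded independently of $n_0$. Take the largest family.
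\end{proof}

Partition $P$ into segments containing one window of $\cW$ each, and apply Lemma~\ref{lem:ports}. A \emph{pocket} is a component of $G-S$, for a set $S$ of at most two vertices, other than the component in Claim~\ref{cl:block}. After guessing a vertex of each window of $\cW$, we know all pockets.

A segment that meets a pocket contains one of the vertices defining it. So a pocket meets at most two segments, and no port or lifted head on a port lies inside a pocket.

\subsubsection*{The stages}

Stage $j$ has a known graph $G_j$ and a known set $T_j$. It also has an unknown family $\cQ_j$ of $q_j$ disjoint $T_j$-ears of $G_j$. These ears are subpaths of $P$, have inner vertices, and have length at least $\lambda_j$, where
\begin{equation}\label{eq:scale}
q_j^{1+2\eps}\lambda_j\ge L.
\end{equation}
Stage $0$ is given by the ports. Here $q_0=\Omega(n_0)$, so \eqref{eq:scale} holds for large $n_0$. Each stage $j\ge1$ has in addition an integer $d_j$ and two known families $\cA_j,\cB_j$ with the following properties.
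\begin{itemize}
\item Together, $\cA_j$ and $\cB_j$ consist of fewer than $m_{j-1}$ disjoint paths of $G_{j-1}-T_{j-1}$, where $m_i=\lceil q_i^{1-\gamma}\rceil$.
\item $T_j$ is the set of vertices of $\cB_j$ that lie in no pocket. The graph $G_j$ is the subgraph of $G_{j-1}$ induced by the vertices outside $T_{j-1}$ and $V(\cB_j)\setminus T_j$.
\item Every ear of $\cQ_j$ meets $\cA_j$ and lies in the interior of an ear of $\cQ_{j-1}$. Every ear of $\cQ_{j-1}$ contains at most $d_j$ of them.
\item $d_j\ge q_{j-1}^\gamma$, $\ q_j=\lceil q_{j-1}d_j^{1-\eps}\rceil$, and $\lambda_j=\lambda_{j-1}/d_j$.
\end{itemize}
The last item preserves \eqref{eq:scale} and gives $q_j\ge q_{j-1}^{1+\gamma/2}$. In particular $j=\Oh(\log\log q_j)$. Note also that
\begin{equation}\label{eq:pocket}
\text{no pocket contains three vertices that are $1$-linked to $T_j$ in $G_j$.}
\end{equation}
Indeed, the three paths, together with their ports if $j=0$, would be three disjoint connected sets leaving the pocket.

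At stage $j$, put $u=q_j^{\gamma-\eps}$ and $c_i=\lceil d_{i+1}\cdots d_j/u\rceil$ for $0\le i\le j$, so that $c_j=1$. We use the following $2j+1$ gammoids, restricted to $V(G_j)\setminus T_j$:
\begin{itemize}
\item for $0\le i\le j$, the sets that are $c_i$-linked to $T_i$ in $G_i$;
\item for $1\le i\le j$, the sets that are $c_i$-linked to $V(\cA_i)$ in $G_i-T_i$.
\end{itemize}
Guess the largest power of two $\ell_0$ not exceeding $\max\{1,f(\lambda_jq_j^{-\gamma})/2\}$. Run Lemma~\ref{lem:greedy} on $(G_j,T_j)$ with these gammoids, $s=4$, and $m=m_j$.

\begin{claim}\label{cl:next}
If stage $j$ fails, then one of $q_j^{\Oh(1)}\log n$ computable options is a valid stage $j+1$.
\end{claim}

\begin{proof}
Inner vertices of different ears of $\cQ_j$ are $(d_{i+1}\cdots d_j)$-linked to $T_i$, and to $\cA_i$, along the ears of $\cQ_i$. So the rank condition of Lemma~\ref{lem:greedy} holds. All but $\Oh((j+1)q_j^{1-\eps})\le q_j/2$ ears $Q\in\cQ_j$ therefore satisfy (i) and (ii).

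Divide the contacts of such a $Q$ with $\cE$ into maximal runs $R_1,\dots,R_h$ of consecutive contacts with one path. Let $Q_k$ be the subpath of $Q$ from the last vertex of $R_{k-1}$ to the first vertex of $R_{k+1}$, using the ends of $Q$ when $k=1$ or $k=h$. These subpaths cover $Q$, and by (i) each is shorter than $\lambda_jq_j^{-\gamma}$. Those whose indices are congruent modulo $3$ are disjoint. So we can choose disjoint subpaths $Q_k$ with $1<k<h$ of total length between $\lambda_j/4$ and $\lambda_j$.

Their ends lie in no pocket. Indeed, let $v$ be a contact of $Q$ with $U\in\cE$ inside a pocket. By (ii) and \eqref{eq:pocket}, $U$ leaves the pocket on both sides of $v$, so it contains both defining vertices. Then no port meets the pocket, and $Q$ meets no other path of $\cE$ inside it. The ends of $Q$ are outside the pocket, so $Q$ leaves it through a vertex of $U$ on each side of $v$. Thus $v$ is neither first nor last in its run.

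Split $\cE$ into $\cA_{j+1}$ and $\cB_{j+1}$ by $3$-wise independent fair coins, from a sample space of size $q_j^{\Oh(1)}$. With probability at least $1/8$, a chosen $Q_k$ has its ends on $\cB_{j+1}$ and the run $R_k$ on $\cA_{j+1}$. So for some split, such subpaths have total length at least $q_j\lambda_j/64$.

Classify them by their length, in intervals $[\lambda_j/d,2\lambda_j/d)$ where $d>q_j^\gamma$ is a power of two. If each class had fewer than $q_jd^{1-\eps}$ members, their total length would be $\Oh(q_j^{1-\gamma\eps}\lambda_j)$, which is too small. Let $d_{j+1}$ be the value of $d$ for a larger class, and take $\cQ_{j+1}$ from that class. Each $Q$ contains at most $d_{j+1}$ of its members.
\end{proof}

Since $q_j\le n$, some stage succeeds. There are $\Oh(\log\log n)$ stages and $\prod_jq_j=n^{\Oh(1)}$, so the total number of guesses is polynomial.

\subsubsection*{Assembling the dumbbells}

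Let stage $j$ succeed, and lift its dumbbells if $j=0$. Write $q=q_j$, and let $W=m_j\ell$ be their total weight. By \eqref{eq:scale} and admissibility,
\begin{equation}\label{eq:gain}
W=\Omega\big(q^{1-\gamma}f(Lq^{-1-2\eps-\gamma})\big)=\Omega\big(q^{\beta-3\gamma}f(L)\big).
\end{equation}
Put $\kappa_i=13c_i\ell$. Since $d_{i+1}\cdots d_j\le(q/q_i)^{1/(1-\eps)}\le q^{1+2\eps}/q_i$, we have
\begin{equation}\label{eq:kappa}
W/\kappa_i\ge\tfrac1{26}\min\{m_j,\;q_iq^{-3\eps}\}.
\end{equation}
The representatives are $4c_i$-linked to each of their targets. A point thus lies on at most one dumbbell and on at most $4c_i$ paths to a given target. Consequently, for $1\le i\le j$,
\begin{equation}\label{eq:sep}
\begin{gathered}
\text{a set $S$ of points separates weight at most $\kappa_i|S|$ from $T_i$ in $G_i$,}\\
\text{and weight at most $\kappa_i|S|$ from $\cA_i$ in $G_i-T_i$.}
\end{gathered}
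\end{equation}

\begin{claim}\label{cl:path}
One can find a path in $G$ of weight at least $Wq^{-\rho-\gamma}$.
\end{claim}

\begin{proof}
We first explain how to use ears. Let $i\ge1$, and suppose we have $t\le q$ disjoint $T_i$-ears in $G_i$, each of weight at least $\omega=\Omega(\kappa_i)$. Add a source for each ear, adjacent to its whole interior. Suppose $a$ sources and $b$ points separate the sources from $\cA_i$ in $G_i-T_i$. Then $(t-a)\omega\le\kappa_ib$ by \eqref{eq:sep}, so $a+b=\Omega(t)$. By Menger's theorem, $\Omega(t)$ of the ears have disjoint paths to $\cA_i$. Lemma~\ref{lem:ears} with $N=q$ then gives at most $m_{i-1}$ disjoint paths in $G_{i-1}-T_{i-1}$ of total weight $\Omega(q^{-3\eps}t\omega)$.

We process the levels $i=j,j-1,\dots,0$ as long as $q_i\ge q^\rho$. There are at most $\Lambda$ such levels. Level $i$ receives at most $p\le m_i$ disjoint paths of total weight $W'$, where
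\begin{equation}\label{eq:inv}
W'\ge Wq^{-\rho\gamma/4}\qquad\text{and}\qquad W'/p\ge4K^3\kappa_i.
\end{equation}
They lie in $G_i-T_i$ if $i\ge1$, and in $G$ if $i=0$. A level $i\ge1$ returns at most $m_{i-1}$ paths, and level $0$ returns at most $\lceil q^\rho\rceil$ paths. Each level keeps at least a $q^{-5\eps}$ fraction of the weight. By the choice of $\eps$, this maintains the first inequality in \eqref{eq:inv}. For $i<j$, the second follows from the first and \eqref{eq:kappa}, because
\[
m_j/m_i=\Omega(q^{\gamma/4})\qquad\text{and}\qquad q_iq^{-3\eps}/m_i=\Omega(q^{\rho\gamma/2}).
\]
When the process stops, at most $\lceil q^\rho\rceil$ paths remain, and we take the heaviest. It remains to describe the start and the levels.

\medskip\noindent\textbf{The start.}
We check the assumption of Lemma~\ref{lem:group}. Let $|S|\le K'm_j$. If $j\ge1$, the components of $G_j-S$ avoiding $T_j$ contain at most $|S|$ marks in total, so at most $K'^2m_j/D\le m_j/K'$ of them are rich. Let $j=0$, where we work in $G$ with $T=\emptyset$, and suppose that more than $m_0/K'$ components are rich. By \eqref{eq:ports}, at least $R=\lceil m_0/(2K')\rceil$ of them contain a segment. Since $(1-\gamma)(1+\sigma)>1$, a segment has length at least $L/R^{1+\sigma}$. Then $P$ is fragmented, a contradiction.

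If Lemma~\ref{lem:group} returns ears, the first paragraph completes level $j$. Otherwise its paths satisfy \eqref{eq:inv}, as $\kappa_j=13\ell$ and $C=52K^3$.

\medskip\noindent\textbf{Level $i\ge1$.}
Apply Lemma~\ref{lem:pack} to $(G_i,T_i)$ with $p^*=1$. By \eqref{eq:inv}, $\omega(R)\ge4K^2\kappa_i$. Outcome (a) completes the level. Outcome (b) completes it by the first paragraph. Outcome (c) contradicts \eqref{eq:sep}.

\medskip\noindent\textbf{Level $0$.}
If $p>\lceil q^\rho\rceil$, apply Lemma~\ref{lem:pack} to $(G,\emptyset)$ with $p^*=\lceil q^\rho\rceil$. We must exclude outcome (c). The \emph{tether} of a dumbbell is the union of the dumbbell, the path from its representative to a port, that port, and the port's own segment. A point lies in at most $13c_0$ tethers, and a segment is the final part of at most $4c_0$ of them.

In outcome (c), the dumbbells whose tethers meet $S$ have total weight at most $\kappa_0KR\le R\omega(R)/(4K)$. So in at least $R/(2K)$ components, weight at least $\omega(R)/2$ belongs to dumbbells with intact tethers. Each of these components contains at least $\omega(R)/(2\kappa_0)$ whole segments. By \eqref{eq:kappa} and \eqref{eq:inv}, this number is at least $n_0q^{-2\gamma}/R$. So each of them contains length at least $Lq^{-3\gamma}/R$ of $P$. Since $R\ge q^\rho$ and $\rho\sigma=10\gamma$, this exceeds $L/\lceil R/(2K)\rceil^{1+\sigma}$. Then $P$ is fragmented, a contradiction.
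\end{proof}

Finally we close the path $E$ of Claim~\ref{cl:path} into a cycle. No dumbbell lies inside a pocket. This follows from \eqref{eq:pocket}, the definition of $T_j$, and the remark on lifted heads. Every edge has weight at most $\ell$, and $w(E)\ge20\ell$ because $q$ is large. Trim $E$ to whole edges, and let $A$ and $B$ be end portions of it with weights in $(2\ell,3\ell]$.

For any set $S$ of at most two vertices, each of $A,B$ has an edge of a dumbbell missed by $S$. Neither of these dumbbells lies in a pocket, so they lie in the same component of $G-S$. Hence there are three disjoint $A$--$B$ paths. Lemma~\ref{lem:three} gives a cycle of weight at least $(w(E)-8\ell)/7$. By \eqref{eq:gain}, its length is $\Omega(q^{\beta-\rho-4\gamma}f(L))$. The exponent is positive and $q=\Omega(n_0)$, so the length is at least $2f(L)$ for large $n_0$. All oracle calls were made on graphs with $\Oh(n)$ vertices. \qed

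\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:qp}}

Let $g$ be $\alpha'$-admissible for some $\alpha'<1$, and suppose that a $g$-oracle runs in polynomial time. Take $L_0$ from Theorem~\ref{thm:amp} for $\alpha'$, and define the $\alpha'$-admissible functions
\[
g_i(x)=\min\{x^{\alpha'}/L_0,\;2^ig(x)\}.
\]
We have $g_{i+1}\le2g_i$, and $g_{i+1}(L)\le1$ for $L<L_0$. So Theorem~\ref{thm:amp} turns a $g_i$-oracle into a $g_{i+1}$-oracle. By induction, a $g_i$-oracle runs in time $(2^{\Oh(i)}n)^{\Oh(i+1)}$. By Proposition~\ref{prop:fgss}(ii), within the same time bound we can compute a cycle of length at least
\begin{equation}\label{eq:final}
2\delta(G)+g_i(k)/128-8.
\end{equation}
For every constant $k_0$, the algorithm of~\cite{FGSS22} finds a cycle of length at least $2\delta(G)+\min\{k,k_0\}$ in polynomial time. So we may assume that $k$ exceeds any fixed constant.

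For Theorem~\ref{thm:main}, we may assume that $\alpha>0$ and that $f$ is not identically zero. Choose $x_0\ge1$ such that $f(x_0)>0$ and $f(x)/x^\alpha$ is non-increasing for $x\ge x_0$. Put
\[
g(x)=\frac{f(\max\{x,x_0\})}{\max\{1,f(x_0)\}}
\]
and fix $\alpha'\in(\alpha,1)$. Then $g$ is $\alpha'$-admissible, and the given algorithm provides a $g$-oracle. Choose a constant $i$ with $2^ig(x)\ge128(Cf(x)+8)$ for all $x\ge x_0$. Since $g(x)=\Oh(x^\alpha)$, we have $g_i(k)=2^ig(k)$ for large $k$. So \eqref{eq:final} is at least $2\delta(G)+Cf(k)$.

For Corollary~\ref{cor:qp}, take $g\equiv1$, $\alpha'=1-\eps/2$, and $i=\lceil\log k\rceil$. Then $g_i(k)=k^{1-\eps/2}/L_0$, so \eqref{eq:final} is at least $2\delta(G)+k^{1-\eps}$ for large $k$. The running time is $n^{\Oh(\log k)}$. \qed

\section{Conclusion}\label{sec:concl}

For guarantees of polynomially sublinear growth, the offset above Dirac's bound can be approximated as well as the circumference, and any constant factor can be gained on top. Two questions remain open.

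The first concerns the running time. Each doubling costs a polynomial factor, so in polynomial time we gain only a constant. In particular, applied to the algorithm of Gabow and Nie, Theorem~\ref{thm:main} leaves the form $2^{\Omega(\sqrt{\log k})}$ of the bound unchanged. Can a cycle of length $2\delta(G)+k^{1-\eps}$ be found in polynomial time? The main obstacle in our proof is that the oracle calls depend on guessed vertices of a longest cycle.

The second concerns the condition on $f$. Our gain comes from the inequality $qf(L/q)\ge q^{1-\alpha}f(L)$, and there is no gain on a range where $f$ is linear. For such functions we do not improve on~\cite{FGSS23}. Is the bound $2\delta(G)+\min\{k,f(k)\}$ attainable for every non-decreasing subadditive $f$ that is attainable for the circumference?

\begin{thebibliography}{99}

\bibitem{AYZ} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM}, 42(4):844--856, 1995.

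\bibitem{BH} A.~Bj\"orklund and T.~Husfeldt. Finding a path of superlogarithmic length. \emph{SIAM J. Comput.}, 32(6):1395--1402, 2003.

\bibitem{BL} J.~A. Bondy and S.~C. Locke. Relative lengths of paths and cycles in 3-connected graphs. \emph{Discrete Math.}, 33:111--122, 1981.

\bibitem{BCPS} M.~Buci\'c, M.~Christoph, A.~Pokrovskiy, and R.~Steiner. Towards the Lov\'asz conjecture via sublinear expanders. arXiv:2606.09742, 2026.

\bibitem{CHS} M.~Christoph, Z.~Hunter, and B.~Sudakov. Thinning and sprinkling: from robust sampling to almost Hamiltonicity. arXiv:2609.30165, 2026.

\bibitem{CCG} M.~Chudnovsky, W.~H. Cunningham, and J.~Geelen. An algorithm for packing non-zero $A$-paths in group-labelled graphs. \emph{Combinatorica}, 28:145--161, 2008.

\bibitem{Dirac} G.~A. Dirac. Some theorems on abstract graphs. \emph{Proc. London Math. Soc. (3)}, 2:69--81, 1952.

\bibitem{FM} T.~Feder and R.~Motwani. Finding large cycles in Hamiltonian graphs. \emph{Discrete Appl. Math.}, 158(8):882--893, 2010.

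\bibitem{FGSS22} F.~V. Fomin, P.~A. Golovach, D.~Sagunov, and K.~Simonov. Algorithmic extensions of Dirac's theorem. In \emph{SODA}, pages 406--416, 2022.

\bibitem{FGSS23} F.~V. Fomin, P.~A. Golovach, D.~Sagunov, and K.~Simonov. Approximating long cycle above Dirac's guarantee. In \emph{ICALP}, 2023. Full version arXiv:2305.02011.

\bibitem{Gabow} H.~N. Gabow. Finding paths and cycles of superpolylogarithmic length. \emph{SIAM J. Comput.}, 36(6):1648--1671, 2007.

\bibitem{GN} H.~N. Gabow and S.~Nie. Finding long paths, cycles and circuits. In \emph{ISAAC}, pages 752--763, 2008.

\bibitem{KMR} D.~R. Karger, R.~Motwani, and G.~D.~S. Ramkumar. On approximating the longest path in a graph. \emph{Algorithmica}, 18(1):82--98, 1997.

\bibitem{MNZ} J.~Ma, B.~Ning, and Z.~Zhao. Longest cycles intersect linearly in highly connected graphs. arXiv:2609.20724, 2026.

\bibitem{Mader} W.~Mader. \"Uber die Maximalzahl kreuzungsfreier $H$-Wege. \emph{Arch. Math.}, 31:387--402, 1978.

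\bibitem{NSTW} S.~Norin, R.~Steiner, S.~Thomass\'e, and P.~Wollan. Small hitting sets for longest paths and cycles. arXiv:2505.08634, 2025.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B}, 63(1):65--110, 1995.

\bibitem{SV} L.~Segal and J.~Verstraete. Polynomial length cycles in tough graphs. arXiv:2609.16398, 2026.

\bibitem{Sim} M.~Simonovits. A new proof and generalizations of a theorem of Erd\H{o}s and P\'osa on graphs without $k+1$ independent circuits. \emph{Acta Math. Acad. Sci. Hungar.}, 18:191--206, 1967.

\end{thebibliography}
\end{document}
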